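\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\title{Global existence of solutions for a multi-phase flow:\\
arbitrary data and any number of interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an inviscid isothermal fluid made of finitely many phases, modeled by three conservation laws in Lagrangian coordinates. We prove that the initial-value problem has a global weak entropic solution for all data of bounded variation. No restriction is placed on the size of the data, or on the number, strength and ordering of the phase interfaces. On bounded time intervals the solution has bounded variation away from the interfaces, and it carries no vacuum on them.
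\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 35L60, 35L67, 76T99.

\section{Introduction}

A hyperbolic system of conservation laws in one space variable has global solutions when the variation of the data is small \cite{Bressan,Dafermos}. This restriction can be dropped for very few systems, the classical example being isothermal gas dynamics \cite{Nishida}. In this paper we show that global existence for arbitrary data persists when several isothermal fluids are put in contact.

The model is the conservative part of a system proposed by Fan \cite{Fan}:
\begin{equation}\label{system}
v_t-u_x=0,\qquad u_t+p(v,\lambda)_x=0,\qquad \lambda_t=0,
\qquad\text{where}\quad p(v,\lambda)=\frac{a^2(\lambda)}{v}.
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$ and the mass fraction of vapor $\lambda\in[0,1]$; the function $a$ is positive and of class $C^1$. The jumps of $\lambda$ do not move and represent phase interfaces.

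Amadori and Corli \cite{AC}, and then Asakura and Corli \cite{AsC}, constructed global solutions of \eqref{system} under a condition that links the variation of the initial pressure and velocity to that of $\lambda$. Sharper conditions were found by Amadori, Baiti, Corli and Dal Santo for one interface \cite{ABCD1}, for two interfaces enclosing a drop \cite{ABCD2}, and for the other configurations of two interfaces \cite{ABCD3}. As soon as $a$ has a jump, each of these theorems requires the variation of the data to stay below a finite threshold. Some configurations, the drop among them, must also satisfy a stability condition. We refer to \cite{HRS} for a result of the same kind on immiscible gases. Whether global solutions exist for \emph{all} data of bounded variation is asked in \cite[\S2]{ABCD1} and \cite[\S1]{ABCD3}. To our knowledge the question has remained open even for a single interface.

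We consider initial data
\begin{equation}\label{data}
\begin{gathered}
(v,u,\lambda)(\cdot,0)=(v_o,u_o,\lambda_o),\qquad v_o,u_o\in\BV(\R),\qquad \inf v_o>0,\\
\lambda_o\ \text{piecewise constant, with jumps at } x_1<\dots<x_N,
\end{gathered}
\end{equation}
where $N\ge1$. Our main result, Theorem~\ref{thm:main}, states that \eqref{system}, \eqref{data} always has a global weak entropic solution. The variation of this solution is bounded away from the interfaces; at the interfaces we obtain only integral bounds.

The papers above rely on a decreasing Glimm functional. The obstacle for large data is that a strong shock reflects the waves of its own family almost entirely, while an interface can increase their total strength. We let this amplification happen and show that it stays confined to the interfaces. There are three steps.

First, each interface is replaced by a piston of small mass. The energy flux through backward characteristics then gives one-sided bounds on the Riemann invariants, uniformly in the mass. Second, we prove that if waves of total strength $V$ enter a single phase, then a little further inside their flux is at most of order $V^{11/12}$. By iteration, the variation in the interior is bounded independently of $V$. Third, we exclude that a vacuum is left where the pistons were. We do so by showing that the two masses of size $\delta$ adjacent to an interface cannot move apart much faster than $|\log\delta|^{1/2}$.

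Several tools are borrowed. The monotonicity of the variation of $\log p$ within one phase is due to Nishida \cite{Nishida}. The spreading of rarefactions is the mechanism of Glimm and Lax \cite{GL}, and the weight $\sqrt p$ by which we measure it comes from Lax \cite{Lax}. Free pistons were studied by Liu \cite{Liu}, and front tracking for one isothermal phase by Amadori and Guerra \cite{AG}. Backward characteristics are used in the spirit of Dafermos \cite{Dafermos}. The exponential entropies are those of Huang and Wang \cite{HW}, see also \cite{LS}, and the interaction functional of Section~\ref{sec:cav} is of the type introduced by Bony \cite{Bony}.

Section~\ref{sec:main} contains the statement of the result. Section~\ref{sec:RP} deals with waves and their interactions, and Section~\ref{sec:app} with the algorithm. The uniform estimates are derived in Section~\ref{sec:est}. In Section~\ref{sec:conv} we pass to the limit and compare the theorem with the earlier ones.

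\section{Main Result}\label{sec:main}

Set $x_0=-\infty$ and $x_{N+1}=+\infty$. We call $\cI_j=\,]x_j,x_{j+1}[$, $j=0,\dots,N$, the \emph{layers}, and denote by $a_j$ the value of $a(\lambda_o)$ in $\cI_j$. We also write
\[
q=\log p,\qquad \bar a=\max_j a_j,\qquad X=1+\max_{1\le j\le N}|x_j|,\qquad
\cG_d=\Big\{x:\ \min_{1\le j\le N}|x-x_j|>d\Big\}.
\]

\begin{definition}\label{def:sol}
A triple $(v,u,\lambda_o)$, with $v>0$ a.e., is a \emph{weak entropic solution} of \eqref{system}, \eqref{data} if $v$, $p$, $u^2$ and $pu$ are locally integrable in $\R\times[0,+\infty[$ and the following holds.
\begin{enumerate}[(a)]
\item The relations
\begin{equation}\label{weak}
v_t-u_x=0,\qquad u_t+p_x=0,\qquad \Big(\frac{u^2}{2}-a^2\log v\Big)_t+(pu)_x\le0
\end{equation}
hold in the sense of distributions on $\R\times[0,+\infty[$, interfaces included, with the initial values given by \eqref{data}.
\item In each layer, $\eta_t+\psi_x\le0$ for every smooth entropy pair $(\eta,\psi)$ of the corresponding $p$-system with $\eta$ convex.
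\end{enumerate}
\end{definition}

Condition \emph{(a)} accounts for all convex entropies of the full system when $a$ is not constant. Indeed, the flux of such an entropy is a function of $(u,p)$ with $p^2\psi_{pp}=a^2(\lambda)\psi_{uu}$ for every $\lambda$, hence a combination of $1$, $u$, $p$ and $pu$.

\begin{theorem}\label{thm:main}
For all initial data as in \eqref{data}, system \eqref{system} has a weak entropic solution defined for every $t\ge0$. It has the following properties, for all $T>0$ and $d>0$.
\begin{enumerate}[(i)]
\item On $\cG_d\times[0,T]$ the pair $(v,u)$ takes values in a compact subset of $]0,+\infty[\,\times\R$, and $(v,u)\in L^\infty([0,T];\BV(\cG_d))$.
\item There is $c>0$, depending only on $a_0,\dots,a_N$, such that
\[
\sup_{0\le t\le T}\int_{-X}^{X}\Big(v+e^{c(|u|+|\log p|)}\Big)\,dx<+\infty .
\]
\end{enumerate}
\end{theorem}

In Lagrangian coordinates a vacuum appears as a singular part of the measure $v$, see \cite{Wagner}. It is part of the theorem that $v$ has no such part: the first equation in \eqref{weak} holds across the interfaces with $v$ a function.

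\section{The Riemann Problem}\label{sec:RP}

In this section we work in one layer and drop the index $j$. The characteristic speeds are $\mp p/a$. We label the two families $1$ and $3$ and parametrize the waves as in \cite{ABCD2}. A wave of strength $\eps$ joins a left and a right state with
\begin{equation}\label{waves}
q_r-q_l=\begin{cases}-2\eps&\text{(family 1)},\\ \phantom{-}2\eps&\text{(family 3)},\end{cases}
\qquad u_r-u_l=2a\,h(\eps),\qquad
h(\eps)=\begin{cases}\eps&\eps\ge0,\\ \sinh\eps&\eps<0.\end{cases}
\end{equation}
It is a rarefaction if $\eps>0$, and a shock of speed $\mp\sqrt{p_lp_r}/a$ if $\eps<0$. Every Riemann problem has a unique solution, given by
\begin{equation}\label{RP}
\eps_3-\eps_1=\frac{q_r-q_l}{2},\qquad h(\eps_1)+h(\eps_3)=\frac{u_r-u_l}{2a}.
\end{equation}
In particular $2(|\eps_1|+|\eps_3|)\le|q_r-q_l|+|u_r-u_l|/a$.

The Riemann invariants are $w=u+aq$ and $z=u-aq$. The symmetry $(x,u)\mapsto(-x,-u)$ exchanges the two families, and $w$ with $-z$. We note two consequences of \eqref{waves}:
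\begin{itemize}
\item from left to right, $w$ increases only across $3$-rarefactions;
\item at a fixed $x$, the passage of a wave of strength $\eps$ changes $q$ by $-2\eps$.
\end{itemize}
Shocks of any size dissipate every convex entropy. Indeed, along the shock curve the derivative of $[\psi]-s[\eta]$ is the derivative of the speed $s$, which is negative, times a relative entropy.

The next lemma is a variant of known interaction estimates \cite{Nishida,ABCD1}.

\begin{lemma}\label{lem:inter}
Waves of different families cross with unchanged strengths. Let two waves $\alpha,\beta$ of the same family produce a wave $\gamma$ of that family and a reflected wave $\eps$.
\begin{enumerate}[(i)]
\item If $\alpha,\beta<0$, then $\gamma<0<\eps$ and $|\gamma|+\eps=|\alpha|+|\beta|$.
\item If $\alpha<0<\beta$, then $\eps<0$ and $\alpha<\gamma<\beta$. Moreover, the \emph{cancellation} $\cC=\beta-\max\{\gamma,0\}$ and the \emph{dissipation} $\cD=|\alpha|+\beta-|\gamma|-|\eps|$ satisfy
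\begin{equation}\label{CD}
|\eps|\le\cC\le\cD\cosh\alpha .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{RP}. For waves of one family, \eqref{RP} gives $\gamma=\alpha+\beta+\eps$ and $h(\gamma)+h(\eps)=h(\alpha)+h(\beta)$. Thus $\eps$ has the sign of $h(\alpha)+h(\beta)-h(\alpha+\beta)$, which is positive in case \emph{(i)} and negative in case \emph{(ii)}. This proves \emph{(i)}.

In case \emph{(ii)}, let first $\gamma\ge0$. Then $|\eps|+\sinh|\eps|=\sinh|\alpha|-|\alpha|$, so $|\eps|<|\alpha|$, while $\cC=|\alpha|+|\eps|$ and $\cD=2|\alpha|$. If $\gamma<0$, then $\sinh|\alpha|-\sinh|\gamma|=\beta+\sinh|\eps|$. Hence $\beta-|\eps|=|\alpha|-|\gamma|>0$ and $\beta\le(\beta-|\eps|)\cosh\alpha$, while $\cC=\beta$ and $\cD=2(\beta-|\eps|)$.
\end{proof}

Finally, consider a wall at which $u=U$ is prescribed. By \eqref{waves}, a wave that hits the wall is reflected with the same strength. A change $\Delta U$ of the prescribed value emits a wave with $|\eps|\le|\Delta U|/(2a)$.

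\section{Approximate solutions}\label{sec:app}

The algorithm depends on a mass $\mu\in\,]0,1]$ and on a step $\sigma\in\,]0,1/3]$; we set $t_k=k\sigma$. We approximate $(q_o,u_o)$ in $L^1_{\rm loc}$ by step functions that are uniformly bounded in $L^\infty$ and in variation, with $u$ constant near each $x_j$. Then we proceed as follows.

\begin{enumerate}[(i)]
\item \emph{Fronts.} In each layer we solve exactly the Riemann problems that arise at $t=0$ and at collisions. A rarefaction of strength larger than $\sigma$ is divided into equal fronts of strength at most $\sigma$. A front of strength $\eps$, shock or rarefaction, travels with speed
\begin{equation}\label{speed}
\mp e^{\theta}\sqrt{p_lp_r}/a,\qquad |\theta|\le\sigma|\eps| .
\end{equation}
\item \emph{Pistons.} At $x_j$ we impose on both sides $u=U_j(t)$, where $U_j$ is constant on each $[t_k,t_{k+1}[$ and $U_j(0)$ is the initial velocity at $x_j$. Writing $p_j^\pm(t)=p(x_j\pm,t)$, we update it by
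\begin{equation}\label{newton}
\mu\big(U_j(t_{k+1})-U_j(t_k)\big)=\int_{t_k}^{t_{k+1}}(p_j^--p_j^+)\,dt .
\end{equation}
\item \emph{Halving.} At each time $t_k$, $k\ge1$, every incoming rarefaction front is replaced by two fronts of half its strength.
\end{enumerate}

As usual \cite[Ch.~7]{Bressan}, the freedom in $\theta$ is used to avoid coincidences: only two fronts collide at a point, no collision occurs on a piston, and no front collides or reaches a piston at a time $t_k$. An \emph{event} is a collision, a reflection, an emission or a halving. The speed \eqref{speed} lies strictly between the characteristic speeds of the two side states. Hence two rarefaction fronts of one family never collide, and by Lemma~\ref{lem:inter} no rarefaction front is ever stronger than $\sigma$.

Let $L(I,t)$ be the sum of $|\eps|$ over the fronts lying in $I$ at time $t$, and let $L(t)=L(\R,t)$. By Section~\ref{sec:RP}, $L$ can increase only when the velocities of the pistons are updated. We fix $T$ and a large number $B$. We stop the algorithm at time $T$, or at the first event after which the inequality
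\begin{equation}\label{stop}
L(t)+\sup_x|q(x,t)|+\max_j|U_j(t)|\le B
\end{equation}
would fail, and we call $T'$ the stopping time. The proof of the next lemma is modeled on \cite{AG}.

\begin{lemma}
There are finitely many events before $T'$.
\end{lemma}

\begin{proof}
Suppose that events first accumulate at $t^*\in\,]t_k,t_{k+1}]$. On $]t_k,t^*[$ the dissipations add up to at most $B$, and so the cancellations to at most $B\cosh B$. The rarefactions produced by collisions of shocks thus have total strength at most $B+B\cosh B$, and only finitely many of them exceed $\sigma$. Hence, from some time on, each event emits at most one front of each family and does not increase the number of fronts.

By K\"onig's lemma there is an infinite sequence of events, each joined to the next by a front. It converges to a point $(x^*,t^*)$ and lies in the triangle $|x-x^*|<\Lambda(t^*-t)$, where $\Lambda$ exceeds all speeds. No front enters this triangle, so the number of fronts in it is eventually constant. From then on no front leaves it, and each collision in it emits one front of each family. Near $t^*$ the only piston that the triangle can meet is at $x^*$. Therefore any late event in the triangle emits a front that moves away from $x^*$. This front is continued in its own family at every later collision, so it leaves the triangle before $t^*$, a contradiction.
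\end{proof}

From now on, $C$ denotes constants that depend only on the data, on $T$ and, where it appears, on $d$. Constants $C_*$ may also depend on $\mu$ and $B$, but not on $\sigma$, and $O_*(\sigma)$ is a quantity bounded by $C_*\sigma$. \emph{All estimates are meant for $\sigma$ small enough in terms of $\mu,B,T,d$.}

By \eqref{stop} the states lie in a compact set independent of $\sigma$. On a front of strength $\eps$, the Rankine--Hugoniot conditions and the entropy inequality for a given convex pair fail by at most $C_*\sigma|\eps|$. Thus, inside the layers, the measures
\begin{equation}\label{errors}
v_t-u_x,\qquad u_t+p_x,\qquad (\eta_t+\psi_x)_+\qquad\text{have total mass } O_*(\sigma).
\end{equation}
The increments in \eqref{newton} are $O_*(\sigma)$. Taylor's formula then gives, for any smooth $g$,
\begin{equation}\label{piston}
\int_0^t(p_j^--p_j^+)\,g'(U_j)\,ds=\mu g\big(U_j(t)\big)-\mu g\big(U_j(0)\big)+O_*(\sigma).
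\end{equation}

\section{Estimates on the approximate solutions}\label{sec:est}

\subsection{Energy and Riemann invariants}

\begin{lemma}\label{lem:char}
Let $(\bar x,\bar t)$, with $\bar x\in\cI_j$, lie on no front. There is a polygonal line $x=\chi(t)$ that ends at this point and starts either at $t=0$ or at $x=x_j$, such that for a.e.\ $t$ the state immediately on its right satisfies
\[
w\ge w(\bar x,\bar t),\qquad \frac{p}{2a_j}\le\dot\chi\le\frac{p}{a_j}.
\]
\end{lemma}

\begin{proof}
We go backward in time. From a point $P$ we follow the incoming $3$-rarefaction front if there is one, and otherwise the $3$-characteristic of the state on the left of $P$, until we meet a new front or event. In the second case the characteristic does run through that state, because it is faster than any $1$-front or $3$-shock having this state on its left. In a time strip free of events the line crosses each $1$-front at most once, meets no $3$-shock and does not leave a $3$-rarefaction. So it has finitely many sides. The bound on $\dot\chi$ follows from $e^{2\sigma}\le2$.

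Let $P$ be a vertex and $w_P$ the value of $w$ just on the right of $P$. Recall that $w$ increases from left to right only across $3$-rarefactions. The state on the right of the earlier side therefore has $w\ge w_P$. The fronts that leave $P$ on the right of the later side can only be $3$-rarefactions, since a $3$-shock is slower than the characteristics on its left. Hence the state on the right of the later side has $w\le w_P$.
\end{proof}

At $t=0+$ we have $L+|u|+|q|\le C$. Lemma~\ref{lem:char} and its symmetric version give
\begin{equation}\label{outer}
w\le C\ \text{ in }\cI_0,\qquad -z\le C\ \text{ in }\cI_N .
\end{equation}
We shall use the energy $\cE=u^2/2+a^2(e^{-q}-1+q)\ge0$, a convex entropy with flux $(p-1)u$. Notice that $v+|u|+|q|\le C(1+\cE)$.

\begin{lemma}\label{lem:energy}
For $t\le T'$ we have
\begin{equation}\label{energy}
\int_{-X}^X\cE(x,t)\,dx\le C,
\end{equation}
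and, for $x\in\cI_j\cap[-X,X]$,
\begin{equation}\label{wz}
w(x,t)\le C\Big(1+\frac1{x-x_j}\Big),\qquad -z(x,t)\le C\Big(1+\frac1{x_{j+1}-x}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi(x)=\exp(-(|x|-X)_+)$ and let $\tau:\R\to[0,T']$ be Lipschitz. We multiply the energy balance by $\phi$ and integrate over $\{0<t<\tau(x)\}$. By \eqref{piston}, each piston contributes $\mu U_j^2(\tau(x_j))/2\ge0$ to the left-hand side, up to a bounded term. For $x>X$, \eqref{outer} yields $-(p-1)u\le p(C-a\log p)+|u|\le C+\cE$, and the region $x<-X$ is symmetric. Therefore
\begin{equation}\label{flux}
\int\phi\,\big(\cE-\tau'(p-1)u\big)\big(x,\tau(x)-\big)\,dx\le C+\int_0^{\max\tau}\!\!\int\phi\,\cE\,dx\,dt .
\end{equation}
Constant functions $\tau$ and Gronwall's lemma give \eqref{energy}, and show that the right-hand side of \eqref{flux} is at most $C$.

Now suppose that $\bar w=w(\bar x,\bar t)$ is positive and larger than $\sup w(\cdot,0+)$. The line of Lemma~\ref{lem:char} then starts at $x_j$. We write it as $t=\tau(x)$ and extend $\tau$ as a constant on each side. On this line $0<\tau'\le2a/p$. Where $p<1$ we have $u\ge\bar w-aq>0$, so $-(p-1)u\ge0$. Thus $-\tau'(p-1)u\ge-2a|u|$ in all cases, and
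\[
\cE-\tau'(p-1)u\ \ge\ aw+\frac{u^2}2-3a|u|-a^2\ \ge\ a\bar w-6a^2 .
\]
By \eqref{flux}, $(\bar x-x_j)(a\bar w-6a^2)\le C$. This is the bound on $w$; the one on $z$ follows by symmetry.
\end{proof}

\begin{proposition}\label{prop:global}
If $B=C_1/\mu$, with $C_1$ large in terms of the data and of $T$, then $T'=T$. Moreover,
\begin{equation}\label{impulse}
\int_0^{T}p_j^\pm\,dt\le C .
\end{equation}
\end{proposition}

\begin{proof}
Since $2aq=w-z$, by \eqref{wz} we have $p\le C$ at a fixed interior point of each $\cI_j\cap[-X,X]$. The balance of momentum between this point and an adjacent piston, together with \eqref{energy}, gives \eqref{impulse} on $[0,T']$. By \eqref{newton} the variation of $U_j$ on $[0,T']$ is at most $C/\mu$, and so $L(T'+)\le C/\mu$. By \eqref{energy} each layer contains a point where $|q|\le C$, whence $\sup|q(\cdot,T'+)|\le C/\mu$. These constants do not depend on $B$. So \eqref{stop} still holds at $T'+$ if $C_1$ is large.
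\end{proof}

\subsection{Spreading of the rarefactions}

Let $d>0$ be smaller than a quarter of the length of each $\cI_j\cap[-X,X]$. We fix $j$, and call $\cJ$ the interval obtained from $\cI_j\cap[-X,X]$ by removing a piece of length $d/3$ at each end. By Lemma~\ref{lem:energy},
\begin{equation}\label{inJ}
|u|+aq\le C\quad\text{and}\quad p\le\bar p\quad\text{on }\cJ\times[0,T],\qquad \int_\cJ v\,dx\le C,
\end{equation}
where $\bar p\le C$. These are the only uniform bounds on the solution in $\cJ$ that we shall need.

We denote by $W(x;t',t'')$ the total strength of the fronts crossing $\{x\}\times\,]t',t''[$, and by $R(x;t',t'')$ the part due to rarefactions. We put $W(x)=W(x;0,T)$. For a region $Z$, $\cC(Z)$ and $\cD(Z)$ are the sums of the cancellations and of the dissipations occurring in $Z$; an interval $I$ stands here for $I\times\,]0,T[$. We disregard the finitely many positions for which a segment under consideration contains an event or ends on a front.

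For $I=\,]x',x''[$ contained in a layer, Lemma~\ref{lem:inter} gives
\begin{equation}\label{balance}
L(I,t'')+\cD\big(I\times\,]t',t''[\big)\le L(I,t')+W(x';t',t'')+W(x'';t',t'').
\end{equation}
Since a passing front changes $q$ by $-2\eps$, and by \eqref{stop}, we also have
\begin{equation}\label{WR}
W(x;t',t'')=2R(x;t',t'')+\frac{q(x,t'')-q(x,t')}2,\qquad \int_\R W(x)\,dx\le C_* .
\end{equation}

\begin{lemma}\label{lem:spread}
If $I=\,]x-r,x+r[\,\subset\cJ$ and $r\ge\sqrt\sigma$, then
\[
R(x;t',t'')\le C\Big(1+\frac{t''-t'}{r}+\cC(I)+L(I,t'')\Big).
\]
\end{lemma}

\begin{proof}
By symmetry it is enough to count $3$-rarefactions. Take such a front, of strength $\eps$, crossing $\{x\}\times\,]t',t''[$. Follow its descendants, through collisions and halvings, in the rectangle $[x,x+r]\times[t',t'']$. Lines of descent branch but never cross or merge. The strength $\eps$ is partly cancelled, partly carried through the top of the rectangle, and partly carried through its right side. We discard the fronts for which the last part is at most $3\eps/4$. Their total strength is at most $4\cC(I)+4L(I,t'')$.

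A remaining front is first halved at some abscissa $y_0\le x+r/2$, because its speed is at most $\bar p/a$ and $\sigma$ is small. Both halves have descendants that reach $x+r$. Let $t=\tau^-(y)$ and $t=\tau^+(y)$ be the lowest and the highest lines of descent that do so. They bound a wedge
\[
Z=\{(y,t):\ y_0<y<x+r,\ \tau^-(y)<t<\tau^+(y)\},
\]
and the wedges of different fronts have disjoint closures. We also discard the fronts with $\cC(Z)\ge\eps/20$, whose total strength is at most $20\,\cC(I)$.

Consider one of the fronts that are left, and the segment $\Sigma_y=\{y\}\times[\tau^-(y),\tau^+(y)]$. The $3$-rarefactions that meet $\Sigma_y$ have total strength at least $3\eps/4$. The $3$-shocks that meet it have total strength at most $\eps/20$. Indeed, no $3$-shock can pass through the sides of $Z$. Inside $Z$, by Lemma~\ref{lem:inter}, the total strength of the $3$-shocks increases with $y$ only when a $1$-shock meets a $1$-rarefaction, and then by no more than the cancellation.

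We measure the width of $Z$ by
\[
G(y)=\int_{\tau^-(y)}^{\tau^+(y)}\sqrt{p(y,t)}\,dt .
\]
Let $\tau^-=\tau_0<\dots<\tau_n=\tau^+$ be the fronts meeting $\Sigma_y$, let $\eps_i$ be their strengths, and put $\omega(y)=\sum|\eps_i|$. Let $p_i$ and $p_{i+1}$ be the pressures below and above $\tau_i$, and set $b_i=a/\sqrt{p_i}$. Then $b_{i+1}=b_ie^{\eps_i}$. By \eqref{speed}, $\tau_i'=\pm a/\sqrt{p_ip_{i+1}}+O_*(\sigma)|\eps_i|$, with the plus sign for $3$-fronts. Differentiating $G=\sum_{i=1}^n\sqrt{p_i}\,(\tau_i-\tau_{i-1})$ we obtain, up to an error $O_*(\sigma)\,\omega(y)$,
\begin{align*}
G'&=b_{n+1}-b_0+\sum_{0<i<n}\pm(b_{i+1}-b_i)\\
&=(b_1-b_0)+(b_{n+1}-b_n)+2\sum_{0<i<n,\ 3\text{-fronts}}(b_{i+1}-b_i).
\end{align*}
Notice that the $1$-fronts have dropped out. If $\omega(y)\le1$, all the $b_i$ lie in $[b,eb]$ for some $b\ge a/\sqrt{\bar p}$, and the last expression is at least $b(3/4-2e/20)\eps\ge b\eps/4$. If $\omega(y)>1$, it is at least $-C_*\eps$, and $\eps\le\sigma\omega(y)$. In both cases
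\[
G'(y)\ge\frac{a\eps}{4\sqrt{\bar p}}-C_*\sigma\,\omega(y).
\]
We integrate from $y_0$ to $x+r$ and sum over the wedges. As they are disjoint,
\[
\frac{ar}{8\sqrt{\bar p}}\sum\eps\le\sqrt{\bar p}\,(t''-t')+C_*\sigma\int W(y)\,dy .
\]
The lemma follows from \eqref{WR} and $\sigma/r\le\sqrt\sigma$.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $I\subset\cJ$ be an open interval with $|I|\le1$. Then
\begin{equation}\label{CbyD}
\cC(I)\le C\Big(\log\frac2{|I|}+\sup_tL(I,t)\Big)\cD(I).
\end{equation}
If the concentric interval $I^*$ of length $3|I|$ lies in $\cJ$ and $\sqrt\sigma\le r\le|I|$, then
\begin{equation}\label{avg}
\frac1{|I|}\int_IW(x;t',t'')\,dx\le C\Big(\log\frac2{|I|}+\frac{t''-t'}r+\frac r{|I|}\big(\cC(I^*)+L(I^*,t'')\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{inJ} and Jensen's inequality, the mean of $-q(\cdot,t)$ on $I$ is at most $C\log(2/|I|)$. The oscillation of $q(\cdot,t)$ on $I$ is at most $2L(I,t)$. Using \eqref{inJ} again, we get $|u|\le C\big(\log(2/|I|)+L(I,t)\big)$ on $I$. A shock $\alpha$ in $I$ has $\cosh\alpha\le1+\sup_I|u|/a$ by \eqref{waves}, so \eqref{CbyD} follows from \eqref{CD}.

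To get \eqref{avg}, insert Lemma~\ref{lem:spread} into \eqref{WR} and average over $x\in I$. We use $q(x,t'')\le C$ and the above bound on the mean of $-q(\cdot,t')$.
\end{proof}

\subsection{Control of the variations}

Suppose that waves of total strength $V$ enter $\cJ$. A direct use of \eqref{CbyD} only gives a cancellation of order $V^2$, and then \eqref{avg} gives no gain. The point of the next proof is to find a thin strip in which the variation is at all times much smaller than $V$.

\begin{proposition}\label{prop:gain}
There are constants $m_0,C$ with the following property. Let $I_0=\,]x',x''[\,\subset\cJ$ and $m_0\le m\le\sigma^{-1/32}$, and assume
\[
L(0+)+W(x')+W(x'')\le m^{12}.
\]
Then each interval $H\subset I_0$ of length $1/m$ contains a point $x$ with $W(x)\le Cm^{11}$.
\end{proposition}

\begin{proof}
By \eqref{balance}, both $\cD(I_0)$ and $\sup_tL(I_0,t)$ are at most $m^{12}$. Divide $H$ into $\lceil m^{10}\rceil$ equal open intervals. One of them, say $A$, satisfies
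\begin{equation}\label{goodA}
\cD(A)+L(A,0+)+\int_0^TL(A,t)\,dt\le Cm^2 .
\end{equation}
By \eqref{CbyD}, $\cC(A)\le Cm^{14}$. Divide $A$ into seven equal intervals $A_{-3},\dots,A_3$, in this order; their length is comparable to $m^{-11}$.

Fix $t\in\,]0,T]$. By \eqref{goodA} there is $t'\ge0$ with $0<t-t'\le m^{-7}$ and $L(A,t')\le Cm^9$; we take $t'=0+$ if $t\le m^{-7}$. Apply \eqref{avg} to $I=A_{\pm2}$ and to the times $t',t$, with $r=m^{-16}$. We find points $y_\pm\in A_{\pm2}$ such that
\[
W(y_\pm;t',t)\le C\big(\log m+m^9+m^{-5}(m^{14}+m^{12})\big)\le Cm^9 .
\]
Since $A_0^*\subset\,]y_-,y_+[\,\subset A$, inequality \eqref{balance} gives $L(A_0^*,t)\le Cm^9$.

This holds for every $t$, so \eqref{CbyD} and \eqref{goodA} now give $\cC(A_0^*)\le Cm^{11}$. Finally we apply \eqref{avg} to $I=A_0$ and to the times $0,T$, with $r=|A_0|$. It shows that the mean of $W$ on $A_0$ is at most $Cm^{11}$.
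\end{proof}

\begin{proposition}\label{prop:BV}
For $t\le T$ we have $L(\cG_d,t)\le C$, and $|u|+|q|\le C$ on $\cG_d$.
\end{proposition}

\begin{proof}
Let $V_0$ be a large constant. By \eqref{WR} we can choose $x',x''\in\cJ$, within $d/3$ of its two ends, such that $L(0+)+W(x')+W(x'')\le2^kV_0$ for some $k$ with $2^kV_0\le C_*$. If $k\ge1$, we apply Proposition~\ref{prop:gain} with $m^{12}=2^kV_0$; this is allowed for small $\sigma$. It lets us move $x'$ and $x''$ inward by at most $(2^kV_0)^{-1/12}$, so that the same sum becomes at most
\[
L(0+)+2C(2^kV_0)^{11/12}\le2^{k-1}V_0 .
\]
After $k$ steps the sum is at most $V_0$, and each point has moved by at most $\sum_{i\ge1}(2^iV_0)^{-1/12}\le d/3$. The requirements on $V_0$ involve only $d$, $m_0$ and $C$.

We now use \eqref{balance} on $]x',x''[$ if $0<j<N$, on $]-\infty,x''[$ if $j=0$, and on $]x',+\infty[$ if $j=N$. It gives $L(\cG_d\cap\cI_j,t)\le V_0$. By \eqref{energy}, $|u|+|q|\le C$ at some point of $\cG_d\cap\cI_j$, and then on the whole of it by \eqref{waves}.
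\end{proof}

\subsection{Estimates up to the interfaces}

For $0<\kappa\le1$, let $\alpha_j\in\,]0,\bar a^2\kappa^2]$ be the positive root of $\alpha(1+\alpha)=a_j^2\kappa^2$. In $\cI_j$ we define
\begin{equation}\label{expent}
\eta^\pm=p^{\alpha_j}e^{\pm\kappa u},\qquad \psi^\pm=\pm k_j\,p\,\eta^\pm,\qquad k_j=\frac{\kappa}{1+\alpha_j}.
\end{equation}
These are entropy pairs, because $\psi^\pm_p=\eta^\pm_u$ and $\psi^\pm_u=-\eta^\pm_v$. Each $\eta^\pm$ is the exponential of a convex function of $(v,u)$, hence convex. We write $M=|u|+|q|$.

\begin{lemma}\label{lem:exp}
There is $c\in\,]0,1]$, depending only on $a_0,\dots,a_N$, such that for $t\le T$ and $|x|\le X$
\begin{equation}\label{exp}
\int_{-X}^Xe^{cM(\xi,t)}\,d\xi\le C,\qquad \int_0^T\big(p\,e^{cM}\big)(x\pm,s)\,ds\le C,\qquad \mu\, e^{c|U_j(t)|}\le C .
\end{equation}
\end{lemma}

\begin{proof}
At the piston $x_j$, \eqref{wz} gives
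\[
p_j^-\le Ce^{-U_j/a_{j-1}},\qquad p_j^+\le Ce^{U_j/a_j}.
\]
Let $\beta=1/\bar a$. The first bound implies $p_j^-e^{\beta U_j}\le C+p_j^-$. Hence \eqref{piston}, with $g(U)=e^{\beta U}/\beta$, and \eqref{impulse} yield
\[
\mu\, e^{\beta U_j(t)}+\int_0^tp_j^+e^{\beta U_j}\,ds\le C .
\]
Fix $\kappa$ so small that $\kappa+\alpha_j/a_j\le\beta$ for all $j$. By the second bound, $\psi^+(x_j+,s)\le Cp_j^+(1+e^{\beta U_j})$, and the time integral of this quantity is at most $C$. The same is true of $\psi^+(-X,s)$ by Proposition~\ref{prop:BV}.

Let $b$ be the left end of $\cI_j\cap[-X,X]$ and let $x$ be a point of this interval. By \eqref{errors},
\[
\int_b^x\eta^+(\xi,t)\,d\xi+\int_0^t\psi^+(x,s)\,ds\le C+\int_0^t\psi^+(b+,s)\,ds\le C,
\]
and both terms on the left are nonnegative. The symmetric argument bounds $\mu e^{-\beta U_j}$ and the integrals of $\eta^-$ and $|\psi^-|$.

If $c$ is small, then $cM\le\max\{\alpha_jq+\kappa|u|,\,-q\}$ for all $(u,q)$. So $e^{cM}\le\eta^++\eta^-+1/p$, and \eqref{exp} follows with the help of \eqref{energy}.
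\end{proof}

\section{The convergence and consistency of the algorithm}\label{sec:conv}

\subsection{Passage to the limit}

For $\nu\in\mathbb N$ we run the algorithm up to time $\nu$, with $\mu=1/\nu$ and with initial data converging to \eqref{data}. We take $\sigma=\sigma_\nu\le1/\nu$ so small that the previous estimates hold for all integers $T\le\nu$ and all admissible $d\in\{1,1/2,\dots,1/\nu\}$. We also require that the terms $O_*(\sigma)$ tend to zero as $\nu\to\infty$; this concerns the entropies $\cE$ and \eqref{expent}, and the functions $g(U)=U,\ U^2,\ e^{\pm\kappa U}$, uniformly for $\kappa\le1$. Call $(v^\nu,u^\nu)$ the approximate solutions.

By Proposition~\ref{prop:BV}, on $\cG_d\times[0,T]$ they stay in a fixed compact set, have uniformly bounded variation, and are uniformly Lipschitz in time with values in $L^1$. By Helly's theorem, a subsequence converges to a limit $(v,u)$ a.e., and in $L^1_{\rm loc}$ away from the interfaces for every $t$. The limit has property \emph{(i)} of Theorem~\ref{thm:main} and satisfies condition \emph{(b)} of Definition~\ref{def:sol}. By Fatou's lemma it satisfies \eqref{energy} and the first bound in \eqref{exp} for every $t$, and the second bound in \eqref{exp} for a.e.\ $x$. This gives property \emph{(ii)}.

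By \eqref{exp}, the functions $u^\nu$, $(u^\nu)^2$, $q^\nu$, $p^\nu$ and $p^\nu u^\nu$ are equi-integrable near the interfaces. So they converge in $L^1_{\rm loc}(\R\times[0,+\infty[)$. For the same reason $u$ and, for small $\kappa$, $\eta^\pm$ are continuous in time with values in $L^1_{\rm loc}(\R)$. The last bound in \eqref{exp} shows that, uniformly on $[0,T]$,
\begin{equation}\label{light}
\mu U_j\to0,\qquad \mu U_j^2\to0,\qquad \mu\, e^{\kappa|U_j|}\to0\quad\text{for }\kappa<c .
\end{equation}
The sources of momentum and of energy at $x_j$ are $p_j^+-p_j^-$ and $(p_j^+-p_j^-)U_j$. By \eqref{piston} and \eqref{light} their time primitives tend to zero uniformly. Hence the second and third relations in \eqref{weak} hold. The first one holds inside the layers, and it remains to prove it at the interfaces, where $v^\nu$ might concentrate.

\subsection{Control of the cavities}\label{sec:cav}

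We fix an interface, place it at $x=0$ and drop its index. We work in $]-\delta_0,\delta_0[\,\times[0,T]$, where $\delta_0<1$ is smaller than the distance to the other interfaces. The position of the particle $x$ is approximated by
\[
y^\nu(x,t)=\int_0^tU\,ds+\int_0^xv^\nu(\xi,t)\,d\xi .
\]
Summing the Rankine--Hugoniot errors over the fronts, we find $y^\nu_t=u^\nu+O_*(\sigma)$. Thus $y^\nu$ is bounded at $x=\pm\delta_0$, and then everywhere by monotonicity. For $x\ne0$ it converges to a bounded function $y$, increasing in $x$, with
\begin{equation}\label{y}
y_x=v,\qquad y(x,t)=\int_0^xv_o\,d\xi+\int_0^tu(x,s)\,ds\qquad(x\neq0).
\end{equation}
We must show that the length of the cavity, $\ell(t)=y(0+,t)-y(0-,t)\ge0$, vanishes for a.e.\ $t$.

\begin{lemma}\label{lem:virial}
The identity $(uy)_t+(py)_x=u^2+a^2$ holds in the sense of distributions, also across $x=0$.
\end{lemma}

\begin{proof}
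For $x\ne0$ the approximations satisfy it with errors $O_*(\sigma)$, because $pv=a^2$. At $x=0$ there is the source $(p^+-p^-)Y$, where $Y=\int_0^tU\,ds$ is bounded. Put $J=\mu U(0)+\int_0^t(p^--p^+)\,ds=\mu U+O_*(\sigma)$. The source equals $JU-(JY)'$, and it tends to zero in distributions by \eqref{light}. The other terms converge by equi-integrability.
\end{proof}

For small $\delta>0$ we set
\[
S=\frac8c\log\frac1\delta,\qquad \cB=\Big\{M>\frac S2\Big\},\qquad
D_\delta(t)=\frac1\delta\int_0^\delta\big(y(x,t)-y(-x,t)\big)\,dx\ \ge\ \ell(t).
\]
On $\cB$ we have $e^{cM/2}\le\delta^2e^{cM}$. By \eqref{exp}, for the limit and for the approximations,
\begin{equation}\label{tails}
\int_{-\delta_0}^{\delta_0}e^{cM/2}\,1_\cB\,dx\le C\delta^2,\qquad \int_0^Tp\,e^{cM/2}\,1_\cB\,dt\le C\delta^2 .
\end{equation}
In particular, for small $\delta$ and at every time,
\begin{equation}\label{means}
\int_0^\delta M(\pm x,t)\,dx\le S\delta,\qquad \int_{-2\delta}^{2\delta}M^2\,dx\le CS^2\delta .
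\end{equation}
This gives $|D_\delta'|\le2S$. We need a better bound from above.

\begin{lemma}\label{lem:sep}
There is $C_0$ such that $D_\delta'(t_0)\le C_0\sqrt{S\log S}$ for all small $\delta$ and all $t_0\in\,]0,T]$.
\end{lemma}

\begin{proof}
We use the entropies \eqref{expent} with $\kappa=\sqrt{(\log S)/S}$, and we put $\Theta=2S^{\bar a^2}$. We omit the index of $\alpha_j$ and $k_j$, which take one value on each side. For small $\delta$ we have $\eta^\pm\le e^{cM/4}$ and $\kappa/2\le k\le\kappa$. Outside $\cB$ we have $\alpha|q|\le\bar a^2\log S$, and so
\begin{equation}\label{compare}
\Theta^{-1}\kappa\, p\,e^{\pm\kappa u}\le|\psi^\pm|\le\Theta\,\kappa\, p\,e^{\pm\kappa u}\qquad\text{outside }\cB .
\end{equation}

\emph{Step 1: crossing the interface.} Let $\vartheta^\pm(x)=\Theta^{-2}$ for $\pm x>0$, and $\vartheta^\pm(x)=1$ otherwise. For an approximate solution, \eqref{compare} bounds the source of $\vartheta^+\eta^+$ at the piston:
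\[
\Theta^{-2}\psi^+(0+,t)-\psi^+(0-,t)\le\Theta^{-1}\kappa\,(p^+-p^-)e^{\kappa U}+\sum_\pm\big(p\,e^{cM/2}1_\cB\big)(0\pm,t).
\]
As $\nu\to\infty$, the first term on the right tends to zero in distributions, by \eqref{piston} and \eqref{light}. The time integral of the second is at most $C\delta^2$ by \eqref{tails}. The case of $\eta^-$ is symmetric. By equi-integrability, the limit satisfies
\begin{equation}\label{across}
(\vartheta^\pm\eta^\pm)_t+(\vartheta^\pm\psi^\pm)_x\le e^\pm,
\end{equation}
where $e^\pm$ are nonnegative measures of mass at most $C\delta^2$.

\emph{Step 2: a cut-off.} Since $u_t+p_x=0$, there is a function $\Pi$ with $\Pi_x=-u$ and $\Pi_t=p$. It is continuous by \eqref{exp}, and we normalize it by $\Pi(0,t_0)=0$. By \eqref{means}, $|\Pi(x,t_0)|\le S\delta$ for $|x|\le\delta$. Take a smooth nondecreasing function $F$ with $F=0$ on $]-\infty,-3S\delta]$, $F=1$ on $[-2S\delta,+\infty[$ and $F'\le2/(S\delta)$. Define
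\[
f^\pm=F(\Pi\mp Sx),\qquad n^\pm=f^\pm\vartheta^\pm\eta^\pm,\qquad g^\pm=f^\pm\vartheta^\pm|\psi^\pm| .
\]
Notice that $f^\pm(x,t_0)=1$ for $|x|\le\delta$. Let $r=1+c/4$ and let $r'$ be its conjugate exponent. By \eqref{exp}, for small $\delta$ we have $p,\psi^\pm\in L^r$ and $u,\eta^\pm\in L^{r'}$. This justifies, by mollification, the product rules used below. We compute
\[
\eta^\pm f^\pm_t+\psi^\pm f^\pm_x=F'\,p\,\eta^\pm\,(1-kS\mp ku).
\]
Outside $\cB$ the last factor is at most $1-\kappa S/4\le0$. On $\cB$ the whole expression is at most $C(S\delta)^{-1}p\,e^{cM/2}$. So, by \eqref{across} and \eqref{tails},
\begin{equation}\label{cut}
n^\pm_t\pm g^\pm_x\le\tilde e^\pm\qquad\text{for }|x|<2\delta,
\end{equation}
with nonnegative measures $\tilde e^\pm$ of mass at most $C\delta^2$.

\emph{Step 3: an interaction functional.} Let
\[
Q(t)=\iint_{-\delta<\xi<\xi'<\delta}n^-(\xi,t)\,n^+(\xi',t)\,d\xi\,d\xi' .
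\]
We differentiate $Q$, use \eqref{cut} and integrate by parts. The boundary terms at $\pm\delta$ are nonpositive, because $n^\pm,g^\pm\ge0$. Since $\int n^\pm dx\le C$ and $Q(0)\le C\delta^2$, we obtain
\[
Q(t_0)\le C\delta^2+\int_{-\delta}^\delta\int_0^{t_0}(g^+n^-+g^-n^+)\,dt\,dx
\le C\delta^2+2\int_{-\delta}^\delta\int_0^{t_0}f^+f^-p^{1+2\alpha}\,dt\,dx .
\]
The contribution of $\cB$ to the last integral is at most $C\delta^3$ by \eqref{tails}. Outside $\cB$ we have $p^{2\alpha}\le\Theta^2$. Moreover, $f^+f^-$ vanishes unless $\Pi>-3S\delta$, and $p=\Pi_t$. Hence $\int_0^{t_0}f^+f^-p\,dt\le4S\delta$ for $|x|\le\delta$, and therefore $Q(t_0)\le C\Theta^2S\delta^2$.

On the other hand, Jensen's inequality and \eqref{means} give
\[
Q(t_0)\ge\Theta^{-4}\int_{-\delta}^0\eta^-(x,t_0)\,dx\int_0^\delta\eta^+(x,t_0)\,dx
\ge\Theta^{-4}\delta^2\exp\big(\kappa D_\delta'(t_0)-2\bar a^2\kappa^2S\big).
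\]
Taking logarithms we find $\kappa D_\delta'(t_0)\le C\log S$, which is the claim.
\end{proof}

\begin{proposition}\label{prop:nocav}
We have $\ell(t)=0$ for a.e.\ $t\in[0,T]$.
\end{proposition}

\begin{proof}
Otherwise the set $E=\{t\in[t_*,T]:\ \ell(t)\ge\ell_0\}$ has positive measure for some $t_*,\ell_0>0$. In this proof $C$ may depend on $\ell_0$. Let $\delta$ be so small that
\[
\tau=\frac{\ell_0}{2C_0\sqrt{S\log S}}<t_*,
\]
and fix $t_0\in E$. By Lemma~\ref{lem:sep}, $D_\delta\ge\ell_0/2$ on $[t_0-\tau,t_0]$. Let $\bar y(t)$ be the mean of $y(\cdot,t)$ on $[-\delta,\delta]$; by \eqref{means}, $|\bar y'|\le S$. Since $y$ is increasing in $x$,
\begin{equation}\label{apart}
{\rm sgn}(x)\,(y-\bar y)\ge D_\delta/2\ge\ell_0/4\qquad\text{for }|x|\ge\delta,\quad t_0-\tau\le t\le t_0 .
\end{equation}
Choose $\zeta\in C_c^\infty(]t_0-\tau,t_0[)$ with $0\le\zeta\le1$, $\int\zeta\ge\tau/2$, $|\zeta'|\le C/\tau$ and $|\zeta''|\le C/\tau^2$. Put $P(x)=\int\zeta\,p\,dt$.

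By Lemma~\ref{lem:virial} and the momentum equation,
\[
\big(u(y-\bar y)\big)_t+\big(p(y-\bar y)\big)_x=u^2-u\bar y'+a^2 .
\]
We test this identity with $\zeta(t)\min\{1,(2-|x|/\delta)_+\}$. By \eqref{apart}, \eqref{means} and the boundedness of $y$,
\[
\frac{\ell_0}{4\delta}\int_\delta^{2\delta}P\,dx\le CS^2\delta .
\]
So $P\le CS^2\delta$ at some point of $[\delta,2\delta]$. For $x>0$ we have $P'=\int\zeta'u\,dt=-\int\zeta''y\,dt$, whence $|P'|\le C/\tau$. It follows that $P\le C\sqrt\delta/\tau$ on $K_\delta=[\sqrt\delta,2\sqrt\delta]$. Since $pv=a^2$, the Cauchy--Schwarz inequality gives
\[
\frac{a^2\tau^2\delta}{4}\le\int_{K_\delta}P\,dx\cdot\int_{K_\delta}\!\int\zeta\,v\,dt\,dx,
\qquad\text{so that}\qquad
\int_{t_0-\tau}^{t_0}\int_{K_\delta}v\,dx\,dt\ge\frac{\tau^3}{C}.
\]
Integrating over $t_0\in E$ and dividing by $\tau$, we obtain
\[
\int_0^T\!\!\int_{K_\delta}v\,dx\,dt\ge\frac{|E|\,\tau^2}{C}\ge\frac{|E|}{C\,S\log S}.
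\]
Take $\delta=4^{-k}$, for all large $k$. The intervals $K_\delta$ do not overlap, and $\sum_k1/(k\log k)=+\infty$. Thus $v$ is not integrable near $x=0$, which contradicts \eqref{energy}.
\end{proof}

\subsection{End of the Proof of Theorem~\ref{thm:main} and a comparison}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:nocav} and \eqref{y}, the identities $y_x=v$ and $y_t=u$ hold in the sense of distributions in a neighborhood of each interface, and $y(x,0)=\int_0^xv_o\,d\xi$. Therefore $v_t-u_x=0$ holds there, with initial value $v_o$. This was the only property left to prove.
\end{proof}

We finally compare Theorem~\ref{thm:main} with \cite[Theorem 2.1]{ABCD2}. That result concerns $N=2$ and $a_1<\min\{a_0,a_2\}$. In terms of $s_j=|a_j-a_{j-1}|/(a_j+a_{j-1})$, it requires the stability condition
\[
\max\{(1+s_2)s_1,\ (1+s_1)s_2\}<1 .
\]
For a symmetric drop, this fails as soon as $a_0=a_2\ge(2+\sqrt5)\,a_1$. It also requires a weighted variation of $(\log p_o,u_o)$ to be below a finite threshold, which tends to zero as the stability condition degenerates. Theorem~\ref{thm:main} needs none of these assumptions. In the same way it removes the restrictions in the existence statements of \cite{ABCD1,ABCD3}, and those of \cite{AC,AsC} when $\lambda_o$ has finitely many jumps and is constant between them.

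\begin{remark}\rm
Under their hypotheses, the theorems of \cite{ABCD1,ABCD2,ABCD3} give more regularity than ours: the range of the solution is compact and its variation is bounded on all of $\R$, uniformly in time. For arbitrary data we have not proved that the bounds in Theorem~\ref{thm:main}\emph{(i)} stay finite as $d\to0$ or $T\to+\infty$. Whether the variation can blow up at an interface remains open, as do uniqueness and the case of a general $\lambda_o\in\BV$.
\end{remark}

\end{document}
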